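\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dv}{div}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
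\newcommand{\sG}{\mathsf{G}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\ol}{\overline}

\title{A short construction of the wonderful embedding for Bruhat--Tits group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shang Li attached to each Bruhat--Tits group scheme of a quasi-split adjoint group a smooth integral model of the wonderful compactification, characterized by its big cell. We give a short proof of this theorem. The special fiber of the group scheme defines a valuation, and the valuation cuts out a stable lattice in the sections of an ample line bundle. The integral big cell is then a standard affine chart of the closure of the group in the projective space of this lattice. The proof uses no commutator computations, birational group laws or algebraic spaces. We also determine which parts of the theorem persist for non-split groups, and how the model can be enlarged so that it descends.
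\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be a strictly Henselian discretely valued field, with valuation ring $\fo$, uniformizer $\pi$ and perfect (hence algebraically closed) residue field $\kappa$. Let $G\neq 1$ be a quasi-split adjoint semisimple $k$-group. Two classical constructions enlarge $G$ in different directions. The wonderful compactification $\ol G$ of De Concini--Procesi \cite{DP} and Strickland \cite{St} adds a boundary, and the group schemes of Bruhat--Tits \cite{BT} and Yu \cite{Yu} add a special fiber. Li \cite{Li25} showed that the two can be combined. Our purpose is to give a simpler proof of that result.

The statement requires the following data. Choose a maximal split torus $S$, with centralizer $T$, and opposite Borel $k$-subgroups $B=TU^+$ and $B^-=TU^-$. Write $\Delta\subset\Phi^+\subset\Phi$ for the simple, the positive and all relative roots, and $\mathfrak C\subset X_*(S)_{\mathbb R}$ for the negative Weyl chamber. A point $x$ of the apartment of $S$ and a concave function $f\colon\Phi\cup\{0\}\to\mathbb R$ determine a smooth affine model $\cG=\cG_{x,f}$ of $G$. Let $R$ be the unipotent radical of $\cG_\kappa$, and put $\sG=\cG_\kappa/R$. If $f(0)=0$, then $\mathfrak C$ is a cone in the negative Weyl chamber $\mathfrak C_{x,f}$ of $\sG$.

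The big cell of $\ol G$ is $\ol\Omega=U^-\times\ol T\times U^+$, where $\ol T$ is an affine space. It has the model
\[
\ol{\Omega_{x,f}}=\cU^-\times_\fo\ol\cT\times_\fo\cU^+,
\]
in which $\cU^\pm$ is the closure of $U^\pm$ in $\cG$. For split $G$, the factor $\ol\cT$ is the product over $\Delta$ of the affine line whose set of $\fo$-points is $1+\pi^{\lceil f(0)\rceil}\fo$. In general it is a product of Weil restrictions, see \eqref{eq:Tbar}.

\begin{theorem}\label{main}
Up to unique isomorphism, $\ol G$ has exactly one smooth quasi-projective $\fo$-model $\ol\cG$ with the following properties.
\begin{itemize}
\item[(i)] The action of $G\times G$ on $\ol G$ extends to an action of $\cG\times\cG$ on $\ol\cG$, and $G\hookrightarrow\ol G$ extends to an equivariant open immersion $\cG\hookrightarrow\ol\cG$.
\item[(ii)] The inclusion $\ol\Omega\hookrightarrow\ol G$ extends to an open immersion $\ol{\Omega_{x,f}}\hookrightarrow\ol\cG$.
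\item[(iii)] The action morphism $\cG\times\cG\times\ol{\Omega_{x,f}}\to\ol\cG$ is surjective.
\end{itemize}
This model also satisfies the following.
\begin{itemize}
\item[(1)] Suppose $f(0)=0$, and let $Y$ be the toroidal embedding of $\sG$ with cone $\mathfrak C$. Then $\cG_\kappa\to\sG$ extends to a faithfully flat equivariant morphism $q\colon\ol\cG_\kappa\to Y$, which is the categorical quotient by $R\times R$ among separated $\kappa$-schemes. If $G$ is split, $q$ identifies $Y$ with the fppf quotient sheaf $\ol\cG_\kappa/(R\times R)$.
\item[(2)] If $f(0)>0$, then $\ol\cG_\kappa=\cG_\kappa$.
\item[(3)] $\ol\cG$ is projective over $\fo$ if and only if $\cG$ is reductive over $\fo$ (as it is when $f=0$ and $x$ is hyperspecial).
\item[(4)] The boundary $\ol\cG\setminus\cG$ is the union of $(\cG\times\cG)$-stable prime relative effective Cartier divisors $S_a$, $a\in\Delta$. If $G$ is split, they are smooth over $\fo$ and have relative normal crossings.
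\end{itemize}
\end{theorem}

For split $G$ this contains \cite[Theorem~1.1]{Li25} in full. That theorem is stated for split groups, with the indication that it carries over to quasi-split ones. It does, except for the last sentences of (1) and (4). These fail for every non-split $G$ (Proposition~\ref{nonsplit}), so the two splitness hypotheses above cannot be removed.

The proof rests on one observation. The schemes $\cG$ and $\ol{\Omega_{x,f}}$ share a fiberwise dense open subscheme, so their special fibers define the same valuation $v$ of $k(G)$. Hence
\begin{equation}\label{eq:key}
\fo[\cG]=\{F\in k[G]: v(F)\geq0\},\qquad
\fo[\ol{\Omega_{x,f}}]=\{F\in k[\ol\Omega]: v(F)\geq0\}.
\end{equation}
Take a sufficiently ample divisor supported on the boundary of $\ol G$, and let $M$ consist of its sections with $v\geq 0$. By the first equality, $\cG\times\cG$ acts on $\mathbb P(M)$. By the second, $\ol{\Omega_{x,f}}$ is an affine chart of the closure of $G$ in $\mathbb P(M)$. The union of the translates of this chart is $\ol\cG$.

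The proof in \cite{Li25}, the only earlier one we know, deliberately avoids an ambient space. For $f(0)=0$ it builds a rational action on $\ol{\Omega_{x,f}}$ from computations in $\mathrm{SL}_2$ and $\mathrm{SU}_3$ and an induction with distributions. It then forms a quotient sheaf by the Artin--Weil method, proves that this is an algebraic space, and applies a quasi-projectivity theorem from \cite[\S6.6]{BLR}. Theorem~\ref{projective} replaces all of these steps, for all $f$ at once. Like \cite{Li25}, we take as known the group scheme $\cG$ and the wonderful and toroidal embeddings over a field. We use no result of \cite{Li25}.

Several of the ideas have earlier sources. Clearing denominators, passing to a stable space of functions and saturating a chart is the pattern of Knop's existence proof \cite[Theorem~3.1]{Kn} in the Luna--Vust theory \cite{LV}. Pezzini \cite{Pe} has extended that proof to non-reductive complex groups. Lattices in representations underlie the construction of $\cG$ itself in \cite{BT}. Norms on $k[\ol\Omega]$ attached to points of the building appear in the work of R\'emy--Thuillier--Werner \cite{RTW}, and Halevi \cite{Hal} builds group schemes from rings of the shape \eqref{eq:key}. Once $\ol\cG$ is constructed, we follow Li in proving uniqueness by flat descent, in reducing (1) and (4) to the big cell, and in using Borel's fixed point theorem for (3). For \emph{reductive} group schemes, compactifications over general bases are due to Li \cite{Li23} and, through the Vinberg monoid, to Nath \cite{Na}. Those results do not cover non-reductive $\cG$.

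The method also gives the Picard group of $\ol\cG$ (Corollary~\ref{picard}), and it clarifies \'etale descent. The model $\ol\cG$ depends on $B$, and for this reason it need not descend as stated in \cite[Theorem~1.3]{Li25} (Example~\ref{quaternion}). The union of the models for all $B\supset T$ does descend (Theorem~\ref{descent}).

Sections~\ref{s:BT}--\ref{s:toroidal} state the classical results that we use, and Section~\ref{s:general} proves three elementary lemmas. Theorem~\ref{main} is proved in Section~\ref{s:model}. Section~\ref{s:descent} treats descent and is not needed for that proof.

\subsection{Notation and conventions}
A \emph{model} of a $k$-scheme is a flat $\fo$-scheme of finite type with that scheme as its given generic fiber. Closures are schematic. We use without comment that two morphisms from a flat $\fo$-scheme to a separated one agree if they agree on the generic fiber. For a finite free module $M$ we put $\mathbb P(M)=\Proj\Sym M$. We write $\cH=\cG\times_\fo\cG$; it acts on $\cG$ by $(g_1,g_2)\cdot g=g_1gg_2^{-1}$. A family of divisors on a smooth $\fo$-scheme has \emph{strict relative normal crossings} if any $r$ of them intersect in a subscheme that is empty or $\fo$-smooth of codimension $r$. \emph{Relative normal crossings} is the \'etale local version of this condition.

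\section{Bruhat--Tits group schemes}\label{s:BT}

\subsection{The torus}
The absolute simple roots restricting to a given $a\in\Delta$ form one Galois orbit. Choose a member $\tilde a$, and let $k_a$ be its field of definition. This is a separable, totally ramified extension of $k$, say of degree $e_a$, with valuation ring $\fo_a$ and uniformizer $\pi_a$. Because $G$ is adjoint, the coordinates $t_a=\tilde a(t)^{-1}$ identify $T$ with $\prod_a\Res_{k_a/k}\mathbb G_m$ and $S$ with $\mathbb G_m^\Delta$ \cite[4.4.16]{BT}. Thus $G$ is split exactly when all $e_a$ equal $1$. With the valuation of $k$ normalized so that $\pi$ has value $1$, put $n_a=\lceil e_af(0)\rceil\geq0$ and
\begin{equation}\label{eq:Tbar}
\ol\cT=\prod_{a\in\Delta}\Res_{\fo_a/\fo}\Spec\fo_a\bigl[\pi_a^{-n_a}(t_a-1)\bigr].
\end{equation}
This is an affine space over $\fo$, with generic fiber $\ol T=\prod_a\Res_{k_a/k}\mathbb A^1$.

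Let $N_a\in\fo[\ol\cT]$ be the norm of $t_a$, and let $\bar t_a\in\kappa[\ol\cT_\kappa]$ be the reduction of $t_a$ modulo $\pi_a$. Since $\fo_a/\pi=\kappa[\pi_a]/(\pi_a^{e_a})$, the function $N_a$ reduces to $\bar t_a^{\,e_a}$. The $\bar t_a$ are independent linear forms if $f(0)=0$, and they equal $1$ if $f(0)>0$. The open subscheme $\cT\subset\ol\cT$ where all $N_a$ are invertible is the usual model of $T$ of level $f(0)$. It is fiberwise dense in $\ol\cT$, and
\begin{equation}\label{eq:positive}
\cT_\kappa=\ol\cT_\kappa\quad\text{if }f(0)>0.
\end{equation}

\subsection{The model of $G$}
The following facts are in \cite[\S4.6]{BT}, \cite{Yu} and \cite[\S8.5]{KP}.

\begin{theorem}\label{BT}
The group scheme $\cG$ is smooth and affine, with connected fibers.
\begin{itemize}
\item[(a)] The subgroups $\cU^\pm$ are smooth, $T\hookrightarrow G$ extends to $\cT\to\cG$, and multiplication is an open immersion $\Omega_{x,f}:=\cU^-\times\cT\times\cU^+\hookrightarrow\cG$.
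\item[(b)] If $f(0)>0$, then $\cG_\kappa$ is unipotent.
\item[(c)] Let $f(0)=0$, and let $\mathscr S=\mathbb G_{m,\fo}^\Delta\subset\cT$ be the closure of $S$. The projection $\cG_\kappa\to\sG$ maps $\mathscr S_\kappa$ isomorphically onto a maximal torus $\sS$, and the roots of $(\sG,\sS)$ form a subset $\Phi_{x,f}$ of $\Phi$. It maps $\cU^\pm_\kappa$ onto the unipotent radical $\sU^\pm$ of the Borel subgroup with roots $\Phi_{x,f}\cap\pm\Phi^+$.
\end{itemize}
\end{theorem}

By (a), $\Omega_{x,f}$ is a fiberwise dense open subscheme of both $\cG$ and $\ol{\Omega_{x,f}}$. In particular $\ol{\Omega_{x,f}}$ is smooth and affine with irreducible fibers.

In (c), the image of $\cT_\kappa$ centralizes $\sS$ and therefore equals $\sS$. The map $\cT_\kappa\to\sS=\mathbb G_m^\Delta$ kills the unipotent part, so it is $(\bar t_a)_{a\in\Delta}$. We let $\mathfrak C_{x,f}$ be the negative chamber for the positive system $\Phi_{x,f}\cap\Phi^+$. It contains $\mathfrak C$.

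\section{The wonderful compactification}\label{s:wonderful}

For split groups the next theorem is classical; see \cite[\S6.1]{BK}, and \cite{St}, \cite[\S1]{RTW} for arbitrary ground fields. The compactification is canonical and projective, so it descends from a Galois splitting field. The Galois group preserves the big cell, and it permutes the coordinates of $\ol T$ and the divisors below as it permutes the absolute simple roots. This gives the statement for quasi-split $G$.

\begin{theorem}\label{wonderful}
The $(G\times G)$-variety $\ol G$ is smooth, projective and geometrically integral.
\begin{itemize}
\item[(a)] The inclusion $U^-\times T\times U^+\subset G$ extends to an open immersion $\ol\Omega\hookrightarrow\ol G$, and $(G\times G)\cdot\ol\Omega=\ol G$.
\item[(b)] The boundary $\ol G\setminus G$ is the union of stable prime divisors $\Sigma_a$, $a\in\Delta$, with $\Sigma_a\cap\ol\Omega=\{N_a=0\}$. The closed orbit meets $\ol\Omega$ in $U^-\times\{0\}\times U^+$.
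\item[(c)] Over a finite Galois extension $k'$ splitting $G$, there is a closed immersion $\ol G_{k'}\hookrightarrow\mathbb P(\End V)$ that maps $G_{k'}$ into $\PGL(V)$, and $\ol\Omega_{k'}$ is the nonvanishing locus of a linear form $\ell$.
\item[(d)] The complement $\ol G\setminus\ol\Omega$ is the union of prime divisors $D_a$, $a\in\Delta$. Over $k'$, the divisor $D_a$ is the union of the closures of $B^-\dot s_\alpha B$, for the absolute simple roots $\alpha$ restricting to $a$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{phi}
There is a nonzero $\phi\in k[G]$ whose divisor on $\ol G$ is $D-L$, where $D$ is effective and ample with support $\ol G\setminus\ol\Omega$, and $L$ is supported in $\ol G\setminus G$.
\end{lemma}

\begin{proof}
Over $k'$ the function $\ell^{\dim V}/\det$ has these properties. Take the product of its conjugates under $\Gal(k'/k)$.
\end{proof}

\section{Toroidal embeddings}\label{s:toroidal}

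Suppose $f(0)=0$. A toroidal embedding of $\sG$ is a normal $(\sG\times\sG)$-variety with open orbit $\sG$, such that $\sG\to\sG_{\mathrm{ad}}$ extends to a morphism to the wonderful compactification of $\sG_{\mathrm{ad}}$ \cite[Definition~6.2.2]{BK}.

\begin{theorem}[{\cite[Propositions~6.2.3 and~6.2.4]{BK}}]\label{toroidal}
Toroidal embeddings of $\sG$ correspond to fans $\sigma$ supported in $\mathfrak C_{x,f}$. Let $\sS_\sigma$ be the toric variety of $\sigma$. In the embedding attached to $\sigma$, the big cell of $\sG$ extends to an open subscheme $\sU^-\times\sS_\sigma\times\sU^+$ that meets every orbit. The embedding is complete if the support of $\sigma$ is all of $\mathfrak C_{x,f}$.
\end{theorem}

Let $Y$ be the embedding attached to the fan of faces of $\mathfrak C$. As $\Delta$ is a basis of $X^*(\sS)$, its big cell is
\[
Y^\circ=\sU^-\times\mathbb A^\Delta\times\sU^+,
\]
where $\sS$ is embedded in $\mathbb A^\Delta$ by $s\mapsto(a(s)^{-1})_{a\in\Delta}$.

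\section{General results about models and actions}\label{s:general}

The three lemmas of this section are standard, and we include their proofs.

\begin{lemma}\label{valuation}
Let $\Spec A$ be a smooth $\fo$-scheme whose two fibers are irreducible. The local ring at the generic point of the special fiber is a discrete valuation ring. Its normalized valuation $v$ satisfies $v(\pi)=1$ and $A=\{F\in A[1/\pi]:v(F)\geq0\}$.
\end{lemma}

\begin{proof}
The ring $A$ is a Noetherian domain and $\pi A$ is a prime ideal. Every nonzero $F\in A[1/\pi]$ has the form $\pi^mF_0$ with $F_0\in A\setminus\pi A$, and then $v(F)=m$.
\end{proof}

\begin{lemma}\label{translates}
Let $\cH$ act on an $\fo$-scheme $X$, and let $C\subset X$ be open.
\begin{itemize}
\item[(a)] For every field $K$ over $\fo$, the sets $\cG(\fo)$ and $\cH(\fo)$ are dense in $\cG_K$ and $\cH_K$.
\item[(b)] The action morphism $\cH\times C\to X$ is smooth. Its image $\cH\cdot C$ is the union of the translates $hC$, $h\in\cH(\fo)$. Any two points of $\cH\cdot C$ in the same fiber over $\fo$ lie in a common translate.
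\item[(c)] The closure in $X$ of a stable closed subscheme $Z\subset X_k$ is $\cH$-stable.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Hensel's lemma $\cG(\fo)\to\cG(\kappa)$ is onto, which gives density in $\cG_\kappa$. A nonzero function on $G$ can be scaled to lie in $\fo[\cG]\setminus\pi\fo[\cG]$, and it then takes a unit value at some point of $\cG(\fo)$. This gives density in $G$. A dense set of rational points remains dense after a field extension. The same argument applies to $\cH$.

(b) The action morphism $\cH\times X\to X$ differs from the projection by an automorphism of $\cH\times X$, so it is smooth. Represent the two points by $y_1,y_2\in X(K)$, for one field $K$ over $\fo$. The open sets $\{h\in\cH_K:h^{-1}y_i\in C\}$ are nonempty. They meet because $\cH_K$ is irreducible, and by (a) their intersection contains an element of $\cH(\fo)$.

(c) By flatness of $\cH$, the scheme $\cH\times\ol Z$ is the closure of $\cH_k\times Z$. So the action maps it into $\ol Z$.
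\end{proof}

\begin{lemma}[{cf.\ \cite[\S2.5, Proposition~5]{BLR}}]\label{extension}
Let $p\colon X'\to X$ be a faithfully flat morphism of integral schemes of finite type over $\fo$. Let $g$ be a rational map from $X$ to a separated $\fo$-scheme. If $g\circ p$ extends to a morphism $\psi$ on $X'$, then $g$ extends to a morphism on $X$.
\end{lemma}

\begin{proof}
The two pullbacks of $\psi$ to $X'\times_XX'$ agree over the domain of $g$. By flatness, the preimage of this domain is schematically dense. So the pullbacks agree everywhere, and $\psi$ descends along $p$.
\end{proof}

\section{The integral model: quasi-split case}\label{s:model}

\subsection{A projective model}
Let $v$ be the valuation of $k(G)$ at the generic point of $(\Omega_{x,f})_\kappa$. This point is also the generic point of the special fibers of $\cG$ and of $\ol{\Omega_{x,f}}$. Applying Lemma~\ref{valuation} to these two schemes gives \eqref{eq:key}.

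\begin{theorem}\label{projective}
There is a projective model $P$ of $\ol G$ such that the action of $G\times G$ extends to an action of $\cH$ on $P$, and $\ol\Omega\hookrightarrow\ol G$ extends to an open immersion $\ol{\Omega_{x,f}}\hookrightarrow P$.
\end{theorem}

\begin{proof}
Take $\phi$, $D$ and $L$ from Lemma~\ref{phi}, and multiply $\phi$ by a power of $\pi$ so that $v(\phi)=0$. Put $A=\fo[\ol{\Omega_{x,f}}]$. The spaces $H^0(\ol G,\mathcal O(nD))\subset k(G)$ increase with $n$, and their union is $k[\ol\Omega]$. Choose $n$ so large that $nD$ is very ample and $H^0(\ol G,\mathcal O(nD))$ contains a finite set of generators of the $\fo$-algebra $A$. Define
\[
E=H^0(\ol G,\mathcal O(nL))=\phi^n\,H^0(\ol G,\mathcal O(nD)),\qquad M=\{F\in E:v(F)\geq0\}.
\]
Since $L$ is a combination of the stable divisors $\Sigma_a$, the space $E$ is a finite-dimensional $(G\times G)$-submodule of $k[G]$. From \eqref{eq:key} and $v(\phi)=0$ we get
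\begin{equation}\label{eq:M}
M=E\cap\fo[\cG],\qquad \phi^{-n}M=H^0(\ol G,\mathcal O(nD))\cap A.
\end{equation}

We use the first equality to obtain the action. By Lemma~\ref{translates}(a), evaluation at suitable points $g_1,\dots,g_r\in\cG(\fo)$ is injective on $E$, and it maps $M$ into $\fo^r$. So $M$ is finite free, and clearly $M[1/\pi]=E$. Both $E$ and $\fo[\cG]$ are $\fo[\cH]$-subcomodules of $k[G]$. As $\fo[\cH]$ is flat, so is their intersection $M$. Hence $\cH$ acts on $\mathbb P(M)$.

The very ample divisor $nL\sim nD$ embeds $\ol G$ in $\mathbb P(E)=\mathbb P(M)_k$. The embedding is equivariant, because on $G$ it is given by evaluation of functions. Let $P$ be the closure of $\ol G$ in $\mathbb P(M)$. It is a projective model of $\ol G$, and it is $\cH$-stable by Lemma~\ref{translates}(c).

We use the second equality to obtain the chart. As a section of $\mathcal O(nL)$, the element $\phi^n\in M$ has divisor $nD$. So the affine open subscheme $\{\phi^n\neq0\}$ of $\mathbb P(M)$ meets $\ol G$ in $\ol\Omega$, and it meets $P$ in the closure of $\ol\Omega$. The coordinate ring of this closure is the $\fo$-subalgebra of $k[\ol\Omega]$ generated by $\phi^{-n}M$. By \eqref{eq:M} and the choice of $n$, that subalgebra is $A$.
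\end{proof}

\subsection{Existence}
Define
\[
\ol\cG=\cH\cdot\ol{\Omega_{x,f}}\subset P .
\]
By Lemma~\ref{translates}(b) this is a stable open subscheme of $P$, covered by translates of $\ol{\Omega_{x,f}}$. So it is quasi-projective and smooth. Its generic fiber is $\ol G$ by Theorem~\ref{wonderful}(a). Properties (ii) and (iii) hold by construction, and the next proposition gives (i).

\begin{proposition}
The inclusion $G\subset\ol G$ extends to an equivariant open immersion $i\colon\cG\to\ol\cG$.
\end{proposition}

\begin{proof}
The unit section $e$ lies in $\Omega_{x,f}\subset\ol{\Omega_{x,f}}\subset\ol\cG$, so we may put $i(g)=(g,e)\cdot e$. On generic fibers this is the given inclusion. Hence $i$ is equivariant, and on $\Omega_{x,f}$ it is the open immersion into $\ol{\Omega_{x,f}}$. It is therefore an open immersion on every translate $h\Omega_{x,f}$, $h\in\cH(\fo)$. By Lemma~\ref{translates}(b) these translates cover $\cG=\cH\cdot\Omega_{x,f}$, and two points with the same image lie in one of them. So $i$ is also injective.
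\end{proof}

\begin{example}\label{iwahori}
Let $G=\PGL_2$, and regard $\mathbb P^3_\fo$ as the space of matrices $\left(\begin{smallmatrix}y_0&y_1\\ \pi y_2&y_3\end{smallmatrix}\right)$ up to scalars. The Iwahori group scheme $\cG$ is the open subscheme $\{y_0y_3-\pi y_1y_2\neq0\}$, and $\cH$ acts on $\mathbb P^3_\fo$ by matrix multiplication. For the upper triangular $B$, the big cell $\ol{\Omega_{x,f}}$ is the chart $\{y_0\neq0\}$, and $\ol\cG=\mathbb P^3_\fo\setminus\{\pi=y_0=0\}$. For the lower triangular one, we get $\mathbb P^3_\fo\setminus\{\pi=y_3=0\}$.
\end{example}

\subsection{The special fiber}
Write $X=\ol\cG_\kappa$ and $X^\circ=(\ol{\Omega_{x,f}})_\kappa$. The action morphism $p\colon\cH_\kappa\times X^\circ\to X$ is smooth and surjective. In particular $X$ is integral.

If $f(0)>0$, then $X^\circ\subset\cG_\kappa$ by \eqref{eq:positive}, and so $X=\cG_\kappa$. This proves Theorem~\ref{main}(2).

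Now let $f(0)=0$, and let $R^\pm=R\cap\cU^\pm_\kappa$ be the scheme-theoretic kernel of $\cU^\pm_\kappa\to\sU^\pm$. Comparing the big cells of $\cG_\kappa$ and $\sG$ gives
\begin{equation}\label{eq:dim}
\dim R=\dim R^-+\dim R^++\sum_{a\in\Delta}(e_a-1).
\end{equation}
Note also that $\cU^-\times\cU^+\subset\cH$ acts on $\ol{\Omega_{x,f}}$ by translating the two outer factors, since it does so on the generic fiber.

\begin{proof}[Proof of Theorem~\ref{main}(1)]
The maps $\cU^\pm_\kappa\to\sU^\pm$ and $(\bar t_a)_a\colon\ol\cT_\kappa\to\mathbb A^\Delta$ are faithfully flat, and so is their product $q^\circ\colon X^\circ\to Y^\circ$. On $(\Omega_{x,f})_\kappa$ it agrees with the projection $\cG_\kappa\to\sG$. View this projection as a rational map $X\dashrightarrow Y$. Its composite with $p$ extends to the morphism $(h,y)\mapsto h\cdot q^\circ(y)$. By Lemma~\ref{extension} it extends to a morphism $q\colon X\to Y$. By density, $q$ is equivariant and restricts to $q^\circ$. Hence $q$ is $(R\times R)$-invariant and flat, and it is surjective because $Y^\circ$ meets every orbit.

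Let $\psi$ be an $(R\times R)$-invariant morphism from $X$ to a separated $\kappa$-scheme. On $\cG_\kappa$ it factors through $\sG$. Lemma~\ref{extension}, applied to $q$, shows that $\psi$ factors through $Y$, necessarily uniquely. So $q$ is a categorical quotient.

Finally let $G$ be split. Since $q$ is an fppf covering, it suffices to show that two points $y_1,y_2\in X(W)$ with $q(y_1)=q(y_2)$ differ by an element of $R\times R$, locally on the test scheme $W$. By Lemma~\ref{translates}(b), Zariski locally both lie in one translate $hX^\circ$. As $R\times R$ is normal in $\cH_\kappa$, we may assume $h=e$. Write $y_i=(u_i^-,\tau_i,u_i^+)$. In the split case $\ol\cT_\kappa\to\mathbb A^\Delta$ is an isomorphism. So $q^\circ(y_1)=q^\circ(y_2)$ means that $\tau_1=\tau_2$, $u_2^-=r^-u_1^-$ and $u_2^+=u_1^+r^+$, with $r^\pm\in R^\pm(W)$. Thus $y_2=r^-y_1r^+$.
\end{proof}

\subsection{The boundary}
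\begin{proof}[Proof of Theorem~\ref{main}(4)]
Let $S_a$ be the closure of $\Sigma_a$ in $\ol\cG$. It is integral, flat over $\fo$ and disjoint from the open subscheme $\cG$. It is stable by Lemma~\ref{translates}(c). The function $N_a$ is nonzero on the integral special fiber of $\ol{\Omega_{x,f}}$, so its zero scheme is $\fo$-flat. Therefore
\[
S_a\cap\ol{\Omega_{x,f}}=\{N_a=0\}.
\]
The complement of these divisors in $\ol{\Omega_{x,f}}$ is $\Omega_{x,f}\subset\cG$. Translating by $\cH(\fo)$, we find that each $S_a$ is a relative effective Cartier divisor and that $\bigcup_aS_a=\ol\cG\setminus\cG$.

If $G$ is split, then $N_a=t_a=1+\pi^{n_a}y_a$, where the $y_a$ are coordinates on the affine space $\ol\cT$. The equation $t_a=0$ cuts out of the $a$-th line a copy of $\Spec\fo$ if $n_a=0$, and a copy of $\Spec k$ if $n_a>0$. Both are smooth over $\fo$. So any $r$ of the $S_a$ intersect in a smooth $\fo$-scheme of codimension $r$.
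\end{proof}

\subsection{Uniqueness}
Let $\ol\cG_1$ and $\ol\cG_2$ be separated models satisfying (i)--(iii). They are integral, being flat with integral generic fiber. The action morphisms $\cH\times\ol{\Omega_{x,f}}\to\ol\cG_j$ are smooth and surjective, and they agree on generic fibers. By Lemma~\ref{extension}, the identity of $\ol G$ extends to morphisms $\ol\cG_1\to\ol\cG_2$ and $\ol\cG_2\to\ol\cG_1$. One checks on generic fibers that these are unique, mutually inverse, and compatible with the actions and the immersions.

\subsection{Projectivity}\label{ss:proj}
\begin{proof}[Proof of Theorem~\ref{main}(3)]
Suppose $\cG$ is reductive, that is, $R=1$. Then $f(0)=0$ by Theorem~\ref{BT}(b), and $G$ is split by \eqref{eq:dim}. The weights of $\mathscr S$ on $\Lie\cG$ are the same in both fibers, so $\Phi_{x,f}=\Phi$ and $\mathfrak C=\mathfrak C_{x,f}$. By (1) and Theorem~\ref{toroidal}, $X\cong Y$ is complete. Hence $X$ is open and closed in $P_\kappa$. The ring $H^0(P,\mathcal O)$ is a finite $\fo$-subalgebra of $H^0(\ol G,\mathcal O)=k$, so it equals $\fo$. By Zariski's connectedness theorem \cite[III, Corollary~11.3]{Har}, $P_\kappa$ is connected. Thus $\ol\cG=P$.

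Conversely, suppose $\ol\cG$ is projective. Then $f(0)=0$, since otherwise $X=\cG_\kappa$ would be affine of positive dimension. By Borel's theorem, $R\times R$ has a fixed point in $X$. By normality its translates are also fixed, so there is a fixed point in $X^\circ$. But $R^-\times R^+$ acts freely on $X^\circ$. Hence $R^\pm=1$ and $\cU^+_\kappa\cong\sU^+$. A weight $a\in\Delta$ of $\mathscr S$ has multiplicity $e_a$ in $\Lie\cU^+$, and at most $1$ in $\Lie\sU^+$. So all $e_a$ equal $1$, and \eqref{eq:dim} gives $R=1$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{The Picard group}
For split $G$ the following is \cite[Theorem~1.2]{Li25}, with $B^-$ and $B$ written in the order that matches the big cell.

\begin{corollary}\label{picard}
The complement of $\ol{\Omega_{x,f}}$ in $\ol\cG$ is the union of the closures of the $D_a$, $a\in\Delta$. These closures are prime Cartier divisors, and their classes form a basis of $\Pic(\ol\cG)$.
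\end{corollary}

\begin{proof}
The scheme $\ol\cG$ is regular and separated, so the complement of a dense affine open subscheme has pure codimension one \cite[21.12.7]{EGA}. Here the complement does not contain the irreducible fiber $X$, so its components are the closures of the $D_a$. Since $X=\dv(\pi)$ is a principal prime divisor, $\Pic(\ol\cG)=\Pic(\ol G)$. The latter is free on the $D_a$, because $\ol\Omega$ is an affine space.
\end{proof}

\subsection{Non-split groups}

\begin{proposition}\label{nonsplit}
Suppose $G$ is not split. Then some $S_a$ is not smooth. If moreover $f(0)=0$, the fppf sheaf $X/(R\times R)$ is not a scheme.
\end{proposition}

\begin{proof}
Choose $a$ with $e_a>1$. Over $k'$ the norm $N_a$ is a product of $e_a$ independent linear forms, so already the generic fiber of $S_a$ is singular.

Let $f(0)=0$, and suppose the quotient sheaf is a scheme $Q$. Since $\kappa$ is algebraically closed, the fibers of $X\to Q$ through $\kappa$-points are, as sets, the orbits of $R\times R$. The orbits in the dense open subset $\cG_\kappa$ are the cosets of $R$. By upper semicontinuity of fiber dimension \cite[13.1.3]{EGA}, every orbit has dimension at least $\dim R$.

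Consider the orbit $O$ of $z=(e,0,e)\in X^\circ$. The closure in $\ol\cG$ of the closed orbit of $\ol G$ is stable, and it meets $\ol{\Omega_{x,f}}$ in $\cU^-\times\{0\}\times\cU^+$. So it contains $O$. Also $q$ is constant on $O$. Hence the dense open subset $O\cap X^\circ$ of $O$ lies in $R^-\times\{0\}\times R^+$. By \eqref{eq:dim} we get $\dim O<\dim R$, a contradiction.
\end{proof}

\section{\'Etale descent}\label{s:descent}

Let $k$ be the maximal unramified extension of a Henselian discretely valued field $k_0$, with valuation ring $\fo_0$ and perfect residue field. Put $\Gamma=\Gal(k/k_0)$. Assume that $G$ and $S$ are defined over $k_0$ and that $x$ and $f$ are $\Gamma$-invariant. Then $\cG$ descends to a model $\cG_0$ of a $k_0$-group $G_0$, which need not be quasi-split. The group $\Gamma$ permutes the finitely many Borel $k$-subgroups $B\supset T$. We write $\ol\cG_B$ for the model attached to $B$.

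\begin{example}\label{quaternion}
Let $G_0$ be the adjoint group of the quaternion division algebra over $\mathbb Q_p$. Let $x$ be the unique point of its building, and let $f=0$. Then $\cG$ is the group scheme of Example~\ref{iwahori}. The reductive quotient of the special fiber of $\cG_0$ is the anisotropic torus $(\Res_{\mathbb F_{p^2}/\mathbb F_p}\mathbb G_m)/\mathbb G_m$. So Frobenius sends the character $y_3/y_0$ of $\cG_\kappa$ to its inverse. The function $y_3/y_0$ is regular on $(\ol\cG_B)_\kappa=\{y_0\neq0\}$, but its inverse is not. Thus the action of $\Gamma$ on $\cG$ does not extend to $\ol\cG_B$.
\end{example}

\begin{theorem}\label{descent}
The $\ol\cG_B$ are open subschemes of a single projective model of $\ol G$. Their union descends to a smooth quasi-projective $(\cG_0\times\cG_0)$-scheme over $\fo_0$, containing $\cG_0$ equivariantly as a fiberwise dense open subscheme. This scheme is projective if and only if $\cG_0$ is reductive. Its boundary is a relative effective Cartier divisor, with relative normal crossings if $G$ splits over $k$.
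\end{theorem}

\begin{proof}
The groups $B$ are conjugate under $N_G(S)(k)$, and conjugation preserves each $\Sigma_a$. So a divisor $L$ that serves in Lemma~\ref{phi} for one $B$ serves for all $B$. The same then holds for each of its finitely many $\Gamma$-conjugates, and for their sum. We may therefore take $L$ to be $\Gamma$-invariant.

In the proof of Theorem~\ref{projective}, choose one $n$ that works for all $B$. Then $E$, $M$ and $P$ do not depend on $B$, and $P$ contains every $\ol\cG_B$ as an open subscheme. The $\Gamma$-stable space $E$ comes from a subspace $E_0\subset k_0[G_0]$. By flatness $M=M_0\otimes_{\fo_0}\fo$, where $M_0=E_0\cap\fo_0[\cG_0]$. So $P$ is the base change of the closure $P_0$ of $G_0$ in $\mathbb P(M_0)$.

Each $\gamma\in\Gamma$ carries $\ol\cG_B$ to $\ol\cG_{\gamma B}$. So the union of the $\ol\cG_B$ is the preimage of an open subscheme of $P_0$. The remaining assertions can be checked over $\fo$. Apart from the projectivity criterion, they follow from Theorem~\ref{main} applied to each $B$. The argument of \S\ref{ss:proj} proves that criterion for the union as well, since a fixed point of $R\times R$ lies in some $\ol\cG_B$.
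\end{proof}

\end{document}
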